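\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\usig}{\underline{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp convergence threshold for the adjusted payoff-based procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

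\begin{document}
\maketitle

\begin{abstract}
In Bravo's adjusted procedure, each player of a repeated $N$-player game records the average payoff earned by each of her actions and applies the Logit rule to these averages. Let $\eta$ bound the effect of one player's deviation on another player's payoff, and let $\alpha$ be the largest sum of the Logit parameters of $N-1$ players. For general games, convergence was known to hold almost surely if $\eta\alpha<1/2$, and with positive probability if $\eta\alpha<1$. We prove almost sure convergence for $\eta\alpha\le2$, which is the exact range where uniqueness of equilibrium is guaranteed, and on an interval beyond it. We prove convergence with positive probability for $\eta\alpha<2\sqrt2$, and we show that this constant is optimal. Dividing the step sizes by a logarithm gives almost sure convergence on the whole range $\eta\alpha<2\sqrt2$. The main step is to show that, in this range, a related continuous dynamics contracts areas and therefore has a strict Lyapunov function in every game. In traffic games, convergence with positive probability holds for all values of the parameters.
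\end{abstract}

{\bfseries MSC2020 Subject classification:} Primary: 91A26, 91A10; Secondary: 62L20, 37C10

\section{Introduction}
This paper concerns players who repeat a finite game while observing only their own actions and realized payoffs. We ask how strongly they may react to past payoffs before their behavior ceases to settle down.

Cominetti, Melo and Sorin~\cite{cms10} proposed a model in which every player keeps a perception of each of her actions, chooses by the Logit rule, and moves the perception of the chosen action towards the payoff received. Related procedures are studied by Leslie and Collins~\cite{lc05}, Coucheney et al.~\cite{cgm15} and Funai~\cite{funai19}. Bravo~\cite{bravo16} introduced the \emph{adjusted} procedure, where a perception is the sample average of the payoffs that the action has earned. His results are expressed through the product $\eta\alpha$ of a payoff constant and a sum of Logit parameters (see \eqref{eta}). The process converges almost surely if $\eta\alpha<1/2$, and with positive probability if $\eta\alpha<1$ \cite[Propositions 5.2 and 5.10]{bravo16}. In a traffic game on parallel routes with a common parameter $\beta$, it converges with positive probability if $\eta\beta<1$ \cite[Proposition 5.15]{bravo16}.

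The closest results for neighboring models are the following. For the traffic game, the process of \cite{cms10} converges almost surely if $\eta\alpha<2$ \cite[Theorem 10]{cms10}. Dumett and Cominetti~\cite{dc18} analyze its mean dynamics beyond this range for two players and two routes. For arbitrary games, Hussain et al.~\cite{hbp23} prove convergence of the continuous $Q$-learning dynamics under a condition that reads $\eta\alpha<1$ for equal parameters. Wang~\cite{wang26} finds the sharp constant $2$ in a Euclidean contraction criterion for affine Logit systems. Apart from the $2\times2$ analysis, all these criteria force the equilibrium to be unique. In terms of $\eta\alpha$, no criterion of that kind can go beyond $2$ (Remark~\ref{two}).

We show that the threshold for convergence lies strictly above the threshold for uniqueness. Bravo's process converges almost surely for $\eta\alpha\le2$ and on an interval to the right of $2$ (Theorem~\ref{as}). It converges with positive probability whenever
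\[
\eta\alpha<2\sqrt2
\]
(Theorem~\ref{pos}), and under this condition convergence is almost sure if the step sizes are multiplied by a small constant or divided by a logarithm (Theorem~\ref{slow}). There are games with $\eta\alpha$ arbitrarily close to $2\sqrt2$ in which the process converges with probability zero (Theorem~\ref{non}), so the constant cannot be improved. For potential games, and thus for traffic on any network, the conclusions of Theorems~\ref{slow} and~\ref{pos} hold for all parameters (Theorem~\ref{traffic}). Convergence always means convergence to a single equilibrium, and we never assume that equilibria are isolated or hyperbolic. We do not know whether the process with its original step sizes converges almost surely on the whole interval $2<\eta\alpha<2\sqrt2$.

The proof replaces contraction of distances by contraction of areas. The principle that area contraction forces the bounded solutions of a differential equation to converge is due to Smith~\cite{smith86} and Li and Muldowney~\cite{lm95}. Ofir et al.~\cite{oom22} apply it to Hopfield networks with several equilibria. We need two further ingredients. One is an area estimate with the optimal constant, valid for any numbers of players and actions. The other is the construction, from this estimate, of a Lyapunov function that tolerates noise and unequal updating speeds.

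Section~\ref{sec:pre} lists the external results that we use, and Section~\ref{sec:model} defines the process. Section~\ref{sec:asym} gives a convergence criterion for general decision rules. Section~\ref{sec:logit} constructs the Lyapunov function for the Logit rule and then treats almost sure convergence, convergence with positive probability and nonconvergence.

\section{Preliminaries}\label{sec:pre}
We write $\norm{\cdot}$ for the infinity norm and its operator norm, and $|\cdot|$ for the Euclidean norm. For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite. The letters $C,c$ denote positive constants that may change from line to line.

The first tool is due to \L ojasiewicz~\cite{loj65}; see also \cite{bm88}.

\begin{theorem}\label{loj}
Let $f:\RR^d\to[0,\infty)$ be real analytic, with $Z=f^{-1}(0)$ compact and nonempty.
\begin{itemize}
\item[$(a)$] $Z$ is a finite union of connected analytic submanifolds.
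\item[$(b)$] There are $c>0$ and $\vartheta\in[1/2,1)$ such that $|\nabla f|\ge cf^{\vartheta}$ on a neighborhood of $Z$.
\end{itemize}
\end{theorem}

The second is a special case of Brandi\`ere and Duflo~\cite[Theorem 1]{bd96}. It is needed only in Section~\ref{sec:non}.

\begin{theorem}\label{trap}
Let $z_{n+1}-z_n=\frac1{n+1}\big(\Psi(z_n)+\epsilon_{n+1}+\varrho_{n+1}\big)$, where all sequences are adapted to a filtration $(\mathcal F_n)$ and $\EE(\epsilon_{n+1}\mid\mathcal F_n)=0$. Let $\Psi$ be $C^2$ near a zero $z_*$, and assume that $\nabla\Psi(z_*)$ has an eigenvalue with positive real part. Let $\pi_+$ be the spectral projection associated with all such eigenvalues. Suppose that, almost surely on $\{z_n\to z_*\}$,
\[
\sum_n|\varrho_n|^2<\infty,\qquad \limsup_n\EE(|\epsilon_{n+1}|^2\mid\mathcal F_n)<\infty,\qquad \liminf_n\EE(|\pi_+\epsilon_{n+1}|\mid\mathcal F_n)>0.
\]
Then $\PP(z_n\to z_*)=0$.
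\end{theorem}

\section{The model}\label{sec:model}
There are $N\ge2$ players. Player $i$ has a finite action set $S^i$, a set of mixed actions $\Delta^i$, and a payoff function $G^i:\prod_jS^j\to\RR$, extended multilinearly. Her perception is a vector $x^i\in\RR^{S^i}$, and $X=\prod_i\RR^{S^i}=\RR^d$ is the space of perception profiles. She uses a decision rule $\sigma^i:\RR^{S^i}\to\Delta^i$, and we assume that
\begin{equation}
\text{every coordinate $\sigma^{is}$ is real analytic and positive.}\tag{A}\label{A}
\end{equation}
We write $\sigma(x)=(\sigma^i(x^i))_i$.

Fix $x_0\in X$. At stage $n+1$, given the past $\mathcal F_n$, the players independently draw actions $s^i_{n+1}$ with laws $\sigma^i(x_n^i)$, and player $i$ receives $g^i_{n+1}=G^i(s_{n+1})$. Put
\[
\chi_n^{is}=\ind_{\{s_n^i=s\}},\qquad \theta_n=\sum_{k=1}^n\chi_k,\qquad \lambda_n=\theta_n/n .
\]
For $a\in[0,1]$, the updating rule is
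\begin{equation}
x_{n+1}^{is}=x_n^{is}+\gamma(\theta_n^{is}+1)\,\chi_{n+1}^{is}\,(g^i_{n+1}-x_n^{is}),
\qquad
\gamma(k)=\begin{cases}a/k,&a>0,\\ 1/\big(k(1+\ln k)\big),&a=0.\end{cases}
\tag{APD$_a$}\label{apd}
\end{equation}
In all cases $k\gamma(k)\to a$ and $\sum_k\gamma(k)=\infty$. The adjusted procedure of \cite{bravo16} is the case $a=1$, which we denote by (APD).

Choose $M$ bounding $\norm{x_0}$ and all $|G^i|$. Then $x_n$ stays in $K=[-M,M]^d$, and there is $\usig>0$ such that $\sigma^{is}\ge\usig$ on $K$ for all $i,s$. Define
\[
F^{is}(x)=G^i(s,\sigma^{-i}(x)),\qquad H(x)=F(x)-x,\qquad Z=\{x\in X:H(x)=0\}.
\]
Since $F(X)\subseteq K$, the set $Z$ of \emph{rest points} is compact, and it is nonempty by Brouwer's theorem. We say that the process \emph{converges} if $(x_n,\lambda_n)\to(x_*,\sigma(x_*))$ for some, possibly random, $x_*\in Z$.

\section{Asymptotic analysis}\label{sec:asym}
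We compare the process with the dynamics
\begin{equation}
\dot x=H(x).\label{ode}
\end{equation}
Let $D_n$ be the diagonal matrix with entries $D_n^{is}=\sigma^{is}(x_n)\gamma(\theta_n^{is}+1)/\gamma(n+1)$. Then
\[
x_{n+1}-x_n=\gamma(n+1)D_nH(x_n)+u_{n+1},
\]
where $\EE(u_{n+1}\mid\mathcal F_n)=0$ and $|u_{n+1}^{is}|\le4M\gamma(\theta_n^{is}+1)$. The difference $h_n=\lambda_n-\sigma(x_n)$ satisfies
\begin{equation}
(n+1)h_{n+1}-nh_n=\big[\chi_{n+1}-\sigma(x_n)\big]-(n+1)\big[\sigma(x_{n+1})-\sigma(x_n)\big].\label{h}
\end{equation}

\begin{lemma}\label{basic}
Almost surely, the following hold for all $p\in(0,1/2)$ and all $i,s$.
\begin{itemize}
\item[$(a)$] $\lambda_n-\frac1n\sum_{k<n}\sigma(x_k)=O(n^{-p})$. Consequently $\liminf\lambda_n^{is}\ge\usig$ and $D_n^{is}-\sigma^{is}(x_n)/\lambda_n^{is}\to0$.
\item[$(b)$] The series $r_n=\sum_{k>n}u_k$ converges, $r_n=O(n^{-p})$, and $y_n=x_n+r_n$ satisfies
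\begin{equation}
y_{n+1}=y_n+\gamma(n+1)D_nH(x_n).\label{y}
\end{equation}
\item[$(c)$] $\liminf F^{is}(x_n)\le\liminf x_n^{is}\le\limsup x_n^{is}\le\limsup F^{is}(x_n)$.
\end{itemize}
In particular, up to a null event, the process converges as soon as $(x_n)$ or $(\sigma(x_n))$ has a limit.
\end{lemma}

\begin{proof}
Part $(a)$ follows from Azuma's inequality and the Borel--Cantelli lemma, applied to the bounded martingale differences $\chi_{k+1}-\sigma(x_k)$. By $(a)$, $\sum_kk^{2p}\EE(|u_k|^2\mid\mathcal F_{k-1})<\infty$ almost surely. Hence $\sum_kk^pu_k$ converges, and summation by parts gives $(b)$. Finally, \eqref{y} reads
\[
y_{n+1}^{is}=(1-t_n)y_n^{is}+t_n\big(F^{is}(x_n)+r_n^{is}\big),\qquad t_n=\sigma^{is}(x_n)\gamma(\theta_n^{is}+1)\in[\usig\gamma(n+1),1].
\]
Since $\sum t_n=\infty$ and $r_n\to0$, this proves $(c)$.
\end{proof}

The matrices $D_n$ distort the direction of motion, so we need Lyapunov functions that satisfy an angle condition.

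\begin{definition}
Let $L\ge1$. A function $V\in C^1(X)$ is an \emph{$L$-Lyapunov function} if, for all $x,v\in X$,
\begin{equation}
\dd V_x(H(x))\le-\norm{H(x)}^2\qquad\text{and}\qquad|\dd V_x(v)|\le L\norm{H(x)}\norm v.\label{lyap}
\end{equation}
\end{definition}

In the rest of this section, $V$ is an $L$-Lyapunov function. We use the \L ojasiewicz method, as Absil et al.~\cite{ama05} and Tadi\'c~\cite{tadic15} do for descent algorithms. Here $V$ need not be analytic, but analyticity of $H$ is enough.

\begin{lemma}\label{lojV}
The set $V(Z)$ is finite. There is $\nu\in(0,1]$ such that, on each compact subset of $X$,
\[
\dist\big(V(x),V(Z)\big)\le C\norm{H(x)}^{1+\nu}.
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{loj} to $f=|H|^2$. Since $\dd V=0$ on $Z$, the function $V$ is constant on each submanifold in part $(a)$, so $V(Z)$ is finite.

It suffices to prove the inequality for $x\notin Z$ close to $Z$. Let $U$ be a compact neighborhood of $Z$ on which part $(b)$ holds, and solve $\dot y=-\nabla f(y)$ with $y(0)=x$. While $y\in U$, we have $-\frac{d}{dt}f(y)^{1-\vartheta}\ge c|\dot y|$. So for $x$ close enough to $Z$ the solution stays in $U$ and has length at most $C|H(x)|^{\nu}$, where $\nu=2-2\vartheta$. Its limit $z$ is a critical point of $f$ in $U$, hence belongs to $Z$. Since $|H|$ decreases along the solution, \eqref{lyap} gives $|V(x)-V(z)|\le C|H(x)|^{1+\nu}$.
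\end{proof}

\begin{lemma}\label{step}
There is a constant $C_0$ with the following property. If $n\ge1$, $x\in K$, $\norm{y-x}\le n^{-1/3}$, $\norm{D-I}\le1/(2L)$ and $y'=y+\gamma(n+1)DH(x)$, then
\[
V(y')-V(y)\le\gamma(n+1)\Big(-\tfrac18\norm{H(x)}^2+C_0n^{-2/3}\Big).
\]
\end{lemma}

\begin{proof}
Every $z\in[y,y']$ satisfies $\norm{H(z)-H(x)}\le Cn^{-1/3}$. By \eqref{lyap},
\begin{align*}
\dd V_z(DH(x))&\le-\norm{H(z)}^2+L\norm{H(z)}\norm{DH(x)-H(z)}\\
&\le-\tfrac12\norm{H(z)}^2+Cn^{-1/3}\norm{H(z)}\le-\tfrac18\norm{H(x)}^2+C_0n^{-2/3}.
\end{align*}
Integrate along the segment.
\end{proof}

\begin{proposition}\label{criterion}
If an $L$-Lyapunov function exists, then \eqref{apd} converges almost surely on the event
\begin{equation}
\limsup_n\max_{i,s}\Big|\frac{\sigma^{is}(x_n)}{\lambda_n^{is}}-1\Big|<\frac1{2L}.\label{event}
\end{equation}
\end{proposition}

\begin{proof}
Fix a path on which \eqref{event} and Lemma~\ref{basic} hold. For large $n$, Lemma~\ref{step} applies to \eqref{y}. Put
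\[
e_n=\norm{H(x_n)}+n^{-1/3},\qquad W_n=V(y_n)+\big(C_0+\tfrac18\big)\sum_{k\ge n}\gamma(k+1)k^{-2/3}.
\]
Then $W_n-W_{n+1}\ge\gamma(n+1)e_n^2/16$ for large $n$. The sequence $(W_n)$ is bounded, so it eventually decreases strictly to a limit $v$, and $\sum\gamma(n+1)e_n^2<\infty$. Thus $e_n\to0$ along a subsequence, and $v\in V(Z)$.

As $V(Z)$ is finite and $V(y_n)\to v$, the point of $V(Z)$ nearest to $V(y_n)$ is eventually $v$. We have $\norm{H(y_n)}\le Ce_n$, and the sum in the definition of $W_n$ is $O(n^{-2/3})$. Lemma~\ref{lojV} therefore gives $0<W_n-v\le Ce_n^{1+\nu}$. With $q=\nu/(1+\nu)$, concavity yields
\[
(W_n-v)^q-(W_{n+1}-v)^q\ge q\,\frac{W_n-W_{n+1}}{(W_n-v)^{1/(1+\nu)}}\ge c\,\gamma(n+1)e_n .
\]
Hence $\sum\gamma(n+1)e_n<\infty$. By \eqref{y}, $(y_n)$ has a limit, and so does $(x_n)$.
\end{proof}

\begin{proposition}\label{small}
If an $L$-Lyapunov function exists, there is $a_0>0$ such that \eqref{apd} converges almost surely for every $a\in[0,a_0]$.
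\end{proposition}

\begin{proof}
Let $\ell$ be a Lipschitz constant of $\sigma$ on $K$. By Lemma~\ref{basic}$(a)$, $\limsup n\norm{x_{n+1}-x_n}\le2Ma/\usig$. Summing \eqref{h} and dividing by $n$, we get $\limsup\norm{h_n}\le2M\ell a/\usig$. So \eqref{event} holds almost surely when $2M\ell a/\usig^2<1/(2L)$.
\end{proof}

\section{Logit rule}\label{sec:logit}
From here on,
\[
\sigma^{is}(x^i)=\frac{\exp(\beta_ix^{is})}{\sum_{r\in S^i}\exp(\beta_ix^{ir})},\qquad\beta_i>0 .
\]
The profiles $\sigma(x_*)$ with $x_*\in Z$ are then the Logit equilibria of the game. As in \cite{bravo16}, set
\begin{equation}
\eta=\max|G^i(s,r_1)-G^i(s,r_2)|,\qquad\alpha=\max_i\sum_{j\ne i}\beta_j,\label{eta}
\end{equation}
where the first maximum runs over all $i$, all $s\in S^i$, and all pure profiles $r_1,r_2$ of the opponents that differ in one coordinate. If $\eta=0$, then $F$ is constant and Lemma~\ref{basic} gives almost sure convergence, so we assume $\eta>0$. Put $b_j=\eta\beta_j/2$ and $\kappa=\eta\alpha/2$. Then $\sum_{j\ne i}b_j\le\kappa$ for every $i$, and averaging over $i$ gives
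\begin{equation}
\frac{N-1}N\sum_jb_j\le\kappa.\label{sumb}
\end{equation}
Let $J(x)=\nabla F(x)$. We regard $v^j\in\RR^{S^j}$ as a random variable under $\sigma^j(x^j)$, and write $\Var_j$ and $\Cov_j$ for variance and covariance under this law.

We begin with two first-order estimates. The hyperbolic tangent bound on total variation used in $(a)$ is known; see \cite{cf23}.

\begin{lemma}\label{first}
For all $x,y,v\in X$ and all $i,s$,
\begin{itemize}
\item[$(a)$] $\norm{F(x)-F(y)}\le\eta\max_k\sum_{j\ne k}\tanh\big(\beta_j\norm{x-y}/2\big)$;
\item[$(b)$] $|(J(x)v)^{is}|^2\le\kappa\sum_{j\ne i}b_j\Var_j(v^j)$. In particular, $\norm{J(x)}\le\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $\rho=\norm{x-y}$. The log-odds of a nonempty proper subset of $S^j$ under $\sigma^j(x^j)$ and under $\sigma^j(y^j)$ differ by at most $2\beta_j\rho$. The probability with log-odds $t$ is $(1+\tanh(t/2))/2$, and its increment over an interval of given length is largest when the interval is centered at $0$. So the two laws are at total variation distance at most $\tanh(\beta_j\rho/2)$. Replacing one by the other changes $G^i(s,\cdot)$ by at most $\eta$ times this distance. Do this for one opponent at a time.

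$(b)$ Differentiation gives $(J(x)v)^{is}=\sum_{j\ne i}\beta_j\Cov_j\big(G^i(s,\cdot,\sigma^{-(i,j)}(x)),v^j\big)$. The first argument of the covariance takes values in an interval of length $\eta$, so its variance is at most $\eta^2/4$. Thus $|(J(x)v)^{is}|\le\sum_{j\ne i}b_j\Var_j(v^j)^{1/2}$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

Since $H$ is globally Lipschitz, \eqref{ode} has a complete smooth flow $\phi_t$. For $u,v\in\RR^d$ let $\norm{u\wedge v}=\max_{k,l}|u^kv^l-u^lv^k|$. The next estimate is the source of the constant $2\sqrt2$.

\begin{proposition}\label{area}
For all $x,u,v\in X$ and $t\ge0$,
\[
\norm{\nabla\phi_t(x)u\wedge\nabla\phi_t(x)v}\le4\,e^{-(2-\sqrt2\kappa)t}\norm u\norm v .
\]
\end{proposition}

\begin{proof}
Assume $\norm u=\norm v=1$. Write $\nabla\phi_t(x)=e^{-t}Y_t$, so that $\dot Y_t=J(\phi_t(x))Y_t$. Consider the planar vectors and $2\times2$ matrices
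\[
\zeta^{is}(t)=\big((Y_tu)^{is},(Y_tv)^{is}\big)^{\top},\qquad Q_j(t)=\sum_{r\in S^j}\sigma^{jr}(\phi_t(x))\,\zeta^{jr}(\zeta^{jr})^\top .
\]
We must show that $|\det(\zeta^{is},\zeta^{jr})|\le4e^{\sqrt2\kappa t}$.

{\sc Step 1: enclosing ellipses.} Define positive definite matrices by
\[
\dot T_j=\frac\kappa{\sqrt2}T_j+\sqrt2\,b_jQ_j,\qquad T_j(0)=\frac2{N-1}I,\qquad T=\sum_jT_j,\qquad P_i=T-T_i .
\]
For $p\in\RR^2$, the vector $\xi=(\langle p,\zeta^{is}\rangle)_{i,s}$ solves $\dot\xi=J\xi$, and $\Var_j(\xi^j)\le p^\top Q_jp$. By Lemma~\ref{first}$(b)$,
\[
\frac d{dt}(\xi^{is})^2\le\frac\kappa{\sqrt2}(\xi^{is})^2+\frac{\sqrt2}\kappa(\dot\xi^{is})^2\le\frac\kappa{\sqrt2}(\xi^{is})^2+\sqrt2\sum_{j\ne i}b_j\,p^\top Q_jp .
\]
The function $p^\top P_ip$ solves the corresponding differential equation, and $\xi^{is}(0)^2\le2|p|^2=p^\top P_i(0)p$. Therefore
\begin{equation}
\zeta^{is}(\zeta^{is})^\top\preceq P_i\preceq T.\label{ellipse}
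\end{equation}
In particular $|T^{-1/2}\zeta^{is}|\le1$, so $|\det(\zeta^{is},\zeta^{jr})|\le\sqrt{\det T}$.

{\sc Step 2: a majorant of $\det T$.} For a symmetric positive definite $2\times2$ matrix $B$ with $\det B=1$, let
\[
\Xi(B,t)=(N-2)\tr\big((BT)^2\big)+N\sum_j\tr\big((BT_j)^2\big),\qquad\Xi(t)=\min_B\Xi(B,t).
\]
Since $T_j(t)\succeq T_j(0)$, we have $\Xi(B,t)\ge c(\tr B)^2$. So the minimum is attained, within a fixed compact set when $t$ is bounded, and $\Xi$ is continuous. The Cauchy--Schwarz inequality for the matrices $B^{1/2}T_jB^{1/2}$ gives $N\sum_j\tr((BT_j)^2)\ge\tr((BT)^2)\ge2\det T$. Also, $T(0)\preceq4I$. Hence
\[
\Xi(t)\ge2(N-1)\det T(t),\qquad\Xi(0)\le\Xi(I,0)=(N-1)\tr\big(T(0)^2\big)\le32(N-1).
\]
It thus suffices to bound the upper right derivative of $\Xi$ by $2\sqrt2\kappa\,\Xi$. Gronwall's lemma then gives $\det T\le16e^{2\sqrt2\kappa t}$.

{\sc Step 3: the derivative.} Fix $t$ and a minimizer $B$. Replace every $\zeta^{is}$ by $B^{1/2}\zeta^{is}$ and every $T_j$ by $B^{1/2}T_jB^{1/2}$. This preserves the differential equations, \eqref{ellipse} and the function $\Xi$, so we may assume $B=I$. Differentiating at $I$ along $\exp(\varepsilon E)$, with $E$ symmetric and traceless, shows that the matrix on the left below is scalar. Taking its trace identifies it:
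\begin{equation}
(N-2)T^2+N\sum_kT_k^2=\frac{\Xi(t)}2\,I.\label{iso}
\end{equation}
Put $R_j=(N-2)T+NT_j$. The upper right derivative of $\Xi$ at $t$ is at most
\begin{equation}
\partial_t\Xi(I,t)=2\sum_j\tr(R_j\dot T_j)=\sqrt2\kappa\,\Xi(t)+2\sqrt2\sum_jb_j\tr(R_jQ_j).\label{dini}
\end{equation}
By \eqref{ellipse}, $\tr(R_jQ_j)$ is at most the largest eigenvalue $\mu$ of $P_j^{1/2}R_jP_j^{1/2}$. This matrix is similar to $R_jP_j$, so $R_jP_jp=\mu p$ for a unit vector $p\in\RR^2$. Set $w_k=T_kp$ and $w=\sum_kw_k$. By \eqref{iso} and the symmetry of $R_j$,
\[
\frac{\Xi(t)}2=(N-2)|w|^2+N\sum_k|w_k|^2,\qquad\mu=\big\langle(N-2)w+Nw_j,\;w-w_j\big\rangle .
\]
Using $(N-1)\sum_{k\ne j}|w_k|^2\ge|w-w_j|^2$ and expanding, we find
\[
(N-1)\frac{\Xi(t)}2-N\mu\ge2|w|^2-4N\langle w,w_j\rangle+2N^2|w_j|^2=2|w-Nw_j|^2\ge0 .
\]
Thus $\tr(R_jQ_j)\le\frac{N-1}{2N}\Xi(t)$ for every $j$. By \eqref{sumb}, the right side of \eqref{dini} is at most $2\sqrt2\kappa\,\Xi(t)$.
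\end{proof}

We now construct a Lyapunov function. Recall from \cite{ms96} that a \emph{potential game} is one with a function $\Lambda$ on action profiles such that, for each $i$, $G^i-\Lambda$ does not depend on the action of player $i$. In that case the function $\Phi$ below is the usual entropy-perturbed potential \cite{hs02,cgm15}. Area contraction provides a substitute for it in an arbitrary game.

\begin{proposition}\label{exist}
If $\eta\alpha<2\sqrt2$, there is an $L$-Lyapunov function with
\[
L=L(\kappa)=4(1+\kappa+\kappa^2)+\frac{32\kappa^3}{2-\sqrt2\kappa}.
\]
In a potential game there is one for all $\beta_1,\dots,\beta_N>0$, with $L=4(1+\kappa+\kappa^2)$.
\end{proposition}

\begin{proof}
Consider the $1$-form
\[
\omega=\frac\eta2\sum_{j,s}H^{js}\,\dd\sigma^{js},\qquad\text{that is,}\qquad\omega_x(v)=\sum_jb_j\Cov_j(H^j(x),v^j).
\]
By \eqref{sumb}, $\sum_jb_j\le2\kappa$, so $|\omega(v)|\le2\kappa\norm H\norm v$. We first find $\Phi\in C^1(X)$ with
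\begin{equation}
\dd\Phi(H)=\sum_jb_j\Var_j(H^j),\qquad|\dd\Phi(v)|\le L_0\norm H\norm v.\label{Phi}
\end{equation}
In a potential game, $\Phi=\frac\eta2\big(\Lambda(\sigma)-\sum_{j,s}\beta_j^{-1}\sigma^{js}\ln\sigma^{js}\big)$ satisfies $\dd\Phi=\omega$, because $\sum_s\dd\sigma^{js}=0$. So \eqref{Phi} holds with $L_0=2\kappa$.

Now take any game with $\kappa<\sqrt2$. Symmetry of the covariance gives $\sum_s\dd x^{js}\wedge\dd\sigma^{js}=0$, hence $\dd\omega=\frac\eta2\sum_{j,s}\dd F^{js}\wedge\dd\sigma^{js}$. The coefficient vectors of $\dd F^{js}$ and $\dd\sigma^{js}$ have $\ell^1$ norms at most $\kappa$ and $2\beta_j\sigma^{js}$. So $|\dd\omega(u,v)|\le4\kappa^2\norm{u\wedge v}$, and Proposition~\ref{area} gives
\begin{equation}
|(\phi_t^*\dd\omega)(u,v)|\le16\kappa^2e^{-(2-\sqrt2\kappa)t}\norm u\norm v.\label{decay}
\end{equation}
Define
\[
\Omega_\tau=\int_0^\tau\phi_t^*\dd\omega\,dt,\qquad\omega_\tau=\omega+\Omega_\tau(H,\cdot).
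\]
For finite $\tau$, the $2$-form $\Omega_\tau$ is smooth and closed, and its Lie derivative along $H$ is $\phi_\tau^*\dd\omega-\dd\omega$. Cartan's formula therefore gives $\dd\omega_\tau=\phi_\tau^*\dd\omega$. By \eqref{decay}, as $\tau\to\infty$, $\dd\omega_\tau$ tends to $0$ uniformly and $\omega_\tau$ converges locally uniformly to a continuous form $\omega_\infty$. By Stokes' theorem, $\omega_\infty$ has zero integral around every triangle, so $\omega_\infty=\dd\Phi$ for some $\Phi\in C^1(X)$. Since $\Omega_\tau(H,H)=0$, we obtain \eqref{Phi} with $L_0=2\kappa+16\kappa^2/(2-\sqrt2\kappa)$.

Finally, choose $q\ge2$ with $d^{2/q}\le2$. The squared $\ell^q$ norm is convex and $C^1$, and $\norm v^2\le\norm v_q^2\le2\norm v^2$. Put
\[
V=\norm H_q^2-2\kappa\Phi .
\]
The derivative of $H$ along $H$ is $JH-H$. Convexity, Lemma~\ref{first}$(b)$ and \eqref{Phi} give
\[
\dd V(H)\le\norm{JH}_q^2-\norm H_q^2-2\kappa\sum_jb_j\Var_j(H^j)\le-\norm H^2 .
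\]
Moreover, $|\dd V(v)|\le2\norm H_q\norm{Jv-v}_q+2\kappa|\dd\Phi(v)|\le\big(4(1+\kappa)+2\kappa L_0\big)\norm H\norm v$.
\end{proof}

\begin{corollary}\label{flow}
If $\eta\alpha<2\sqrt2$, every solution of \eqref{ode} converges to a rest point.
\end{corollary}

\begin{proof}
Solutions are bounded for $t\ge0$. Along a nonconstant one, $V$ decreases strictly to a limit $v$, and $\int_0^\infty\norm H^2dt<\infty$, so $v\in V(Z)$. By Lemma~\ref{lojV}, $-\frac d{dt}(V-v)^{\nu/(1+\nu)}\ge c\norm H$ for large $t$. The solution therefore has finite length.
\end{proof}

For a common parameter $\beta$, the image of \eqref{ode} under $\sigma$ is, up to a rescaling of time, the $Q$-learning dynamics with temperature $1/\beta$. In this case Corollary~\ref{flow} divides by $2\sqrt2$ the temperature that guarantees convergence in \cite[Theorem 1]{hbp23}. The limit may now depend on the initial point.

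\subsection{Almost sure convergence}
The first part of the next theorem is a contraction argument of a kind familiar for asynchronous algorithms \cite{tsi94}. The second part covers games with several equilibria and relies on Proposition~\ref{exist}.

\begin{theorem}\label{as}
The following hold for \textup{(APD)}, and for \eqref{apd} with any $a\in[0,1]$.
\begin{itemize}
\item[$(i)$] If $\eta\alpha\le2$, there is a unique rest point $x_*$, and $(x_n,\lambda_n)\to(x_*,\sigma(x_*))$ almost surely.
\item[$(ii)$] There is $c_N>2$, depending only on $N$, such that the process converges almost surely whenever $\eta\alpha<c_N$. If $\beta_1=\dots=\beta_N$, then $c_N$ can be replaced by an absolute constant larger than $2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the set of limit points of $(x_n)$, and $\rho$ its diameter in the infinity norm. By Lemma~\ref{basic}$(c)$, $\rho$ is at most the diameter of $F(\mathcal L)$. Let $\psi(t)=\tanh(t)/t$, which decreases strictly from $\psi(0^+)=1$. If $\rho>0$, Lemma~\ref{first}$(a)$ gives, for some $i$,
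\begin{equation}
1\le\sum_{j\ne i}b_j\,\psi(\beta_j\rho/2).\label{amp}
\end{equation}
The right side is smaller than $\kappa$, so $\kappa\le1$ forces $\rho=0$. The same argument applied to $Z=F(Z)$ shows that $Z$ is then a single point. This proves $(i)$.

For $(ii)$, let $1<\kappa\le6/5$, put $L=L(6/5)$ and $\bar\beta=\max_k\beta_k$, and suppose $\rho>0$. By \eqref{amp}, some $j\ne i$ has $b_j\ge1/(N-1)$, and $b_j(1-\psi(\beta_j\rho/2))\le\kappa-1$. Since every $b_k$ is at most $\kappa$, we also have $\bar\beta\le2(N-1)\beta_j$. Therefore
\[
1-\psi\Big(\frac{\bar\beta\rho}{4(N-1)}\Big)\le(N-1)(\kappa-1).
\]
If the parameters are equal, \eqref{amp} gives $\psi(\bar\beta\rho/2)\ge1/\kappa$ directly. So $e^{2\bar\beta\rho}-1<1/(2L)$ as soon as $\kappa-1$ is below a positive constant, which depends only on $N$ in general and is absolute for equal parameters.

For $x,x'\in\mathcal L$ we have $\sigma^{is}(x)/\sigma^{is}(x')\le e^{2\bar\beta\rho}$. By Lemma~\ref{basic}$(a)$, the limit points of $(\lambda_n)$ lie in the convex hull of $\sigma(\mathcal L)$. The left side of \eqref{event} is thus at most $e^{2\bar\beta\rho}-1$, and Propositions~\ref{exist} and~\ref{criterion} show that $\rho>0$ has probability zero.
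\end{proof}

\begin{remark}\label{two}
The constant in $(i)$ is optimal. Take two players with actions $\pm1$, common payoff $sr$ and common parameter $\beta$. Then $\eta\alpha=2\beta$, and $x^{is}=sm$ is a rest point whenever $m=\tanh(\beta m)$. This equation has three solutions if $\eta\alpha>2$. The constants that our proof gives in $(ii)$ are only slightly larger than $2$.
\end{remark}

With smaller steps, almost sure convergence holds on the whole range of Proposition~\ref{exist}.

\begin{theorem}\label{slow}
If $\eta\alpha<2\sqrt2$, then \eqref{apd} converges almost surely for $a=0$ and for all sufficiently small $a>0$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{exist} and~\ref{small}.
\end{proof}

The admissible values $a>0$ depend on the data. The rule with $a=0$ requires no information beyond that used by (APD).

\subsubsection*{Rate of convergence}
In \cite[Proposition 5.6]{bravo16}, every exponent below $1/2$ is obtained for $\eta\alpha<1/2$. These exponents persist up to $\eta\alpha=1$, and a polynomial rate holds for all $\eta\alpha<2$.

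\begin{proposition}
If $\eta\alpha<2$ and $0<p<\min\{1/2,\,1-\eta\alpha/2\}$, then \textup{(APD)} satisfies $\norm{x_n-x_*}+\norm{\lambda_n-\sigma(x_*)}=O(n^{-p})$ almost surely.
\end{proposition}

\begin{proof}
By Theorem~\ref{as} and Lemma~\ref{basic}, $D_n\to I$ and
\[
D_nH(x_n)=(J(x_*)-I)(y_n-x_*)+o(\norm{y_n-x_*})+O(n^{-p}).
\]
Take $p'\in(p,1-\kappa)$. Since $\norm{J(x_*)}\le\kappa$, \eqref{y} gives, for large $n$ and a random constant $C$,
\[
\norm{y_{n+1}-x_*}\le\Big(1-\frac{p'}{n+1}\Big)\norm{y_n-x_*}+Cn^{-1-p}.
\]
By induction $y_n-x_*=O(n^{-p})$. Parts $(b)$ and $(a)$ of Lemma~\ref{basic} transfer this bound to $x_n$ and $\lambda_n$.
\end{proof}

\subsection{Convergence with positive probability}
We return to $a=1$ and show that the process can remain near the minimizers of $V$, where \eqref{event} holds. The way of reaching such a point is taken from \cite[Lemma 5.9]{bravo16}. The next proposition uses only assumption \eqref{A} on the decision rule.

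\begin{proposition}\label{lock}
If an $L$-Lyapunov function $V$ exists, then \textup{(APD)} converges with positive probability.
\end{proposition}

\begin{proof}
Let $x_*$ minimize $V$ on $K$. For $x\in K$ and $t\in[0,1]$ we have $x+tH(x)\in K$, so by \eqref{lyap} every minimizer belongs to $Z$. By compactness,
\[
\mu(\varepsilon)=\max\{\norm{H(x)}:x\in K,\ V(x)\le V(x_*)+\varepsilon\}\to0\quad\text{as }\varepsilon\to0 .
\]
Put $\delta=\usig/(8L)$. For $\varepsilon>0$ and an integer $m$, define
\begin{gather*}
E_m=\{V(x_m)\le V(x_*)+\varepsilon/2,\ \norm{h_m}\le\delta/3\},\\
\tau=\inf\{n\ge m:V(x_n)>V(x_*)+\varepsilon\ \text{ or }\ \norm{h_n}>\delta\}.
\end{gather*}

{\sc Step 1: $\PP(E_m)>0$ for all large $m$.} Every finite history has positive probability. Once player $i$ has used $s$, the number $x_m^{is}$ is the average payoff earned by $s$. Choose histories of length $m$ whose empirical distributions of action profiles tend to the product law $\sigma(x_*)$. Along them $\lambda_m\to\sigma(x_*)$ and $x_m\to F(x_*)=x_*$, which proves the claim.

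{\sc Step 2: estimates before $\tau$.} Below, $C$ is deterministic and independent of $\varepsilon$ and $m$. For $m\le n<\tau$ we have $\lambda_n^{is}\ge7\usig/8$ and
\begin{equation}
|\sigma^{is}(x_n)/\lambda_n^{is}-1|\le1/(7L).\label{ratio}
\end{equation}
For large $m$, it follows that $\norm{D_n-I}\le1/(2L)$ and
\[
\norm{x_{n+1}-x_n}+\norm{u_{n+1}}\le C/n,\qquad\norm{\EE(x_{n+1}-x_n\mid\mathcal F_n)}\le2\mu(\varepsilon)/n .
\]
By Taylor's formula, the right side of \eqref{h} is then the sum of a martingale difference $w_{n+1}$ with $\norm{w_{n+1}}\le C$ and a term of norm at most $C(\mu(\varepsilon)+1/n)$. Fix $\varepsilon$ so that this last bound is at most $\delta/3+C/n$. The martingales
\[
\sum_{k=m+1}^nk^{1/3}u_k\ind_{\{k\le\tau\}}\qquad\text{and}\qquad\sum_{k=m+1}^nk^{-2/3}w_k\ind_{\{k\le\tau\}}
\]
have second moments at most $Cm^{-1/3}$ given $\mathcal F_m$. By Doob's inequality, for large $m$ there is an event $E\subseteq E_m$ of positive probability on which both have norm at most $1/2$ for all $n$. On $E$, summation by parts gives, for all $n\ge m$,
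\[
\Big\Vert\sum_{k>n}u_k\ind_{\{k\le\tau\}}\Big\Vert\le n^{-1/3},\qquad\Big\Vert\sum_{k=m+1}^nw_k\ind_{\{k\le\tau\}}\Big\Vert\le n^{2/3}.
\]

{\sc Step 3: $\tau=\infty$ on $E$ if $m$ is large.} Suppose $\tau<\infty$. Summing \eqref{h} from $m$ to $\tau-1$ gives
\[
\norm{h_\tau}\le\delta/3+C/m+m^{-1/3}<\delta .
\]
The sequence $\tilde y_n=x_n+\sum_{k>n}u_k\ind_{\{k\le\tau\}}$ satisfies \eqref{y} for $m\le n<\tau$. Lemma~\ref{step} gives $V(\tilde y_\tau)\le V(\tilde y_m)+Cm^{-2/3}$, and so
\[
V(x_\tau)\le V(x_m)+Cm^{-1/3}<V(x_*)+\varepsilon .
\]
These two bounds contradict the definition of $\tau$. Hence \eqref{ratio} holds on $E$ for all $n\ge m$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{theorem}\label{pos}
If $\eta\alpha<2\sqrt2$, then, from every initial perception, \textup{(APD)} converges with positive probability.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{exist} and~\ref{lock}.
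\end{proof}

\subsubsection*{Traffic games}
Consider a finite network in which player $i$ chooses a route from a set $S^i$. A link $l$ used by $u$ players takes time $c^l_u$, and a player's payoff is minus the total time of her route. If $U^l$ denotes the number of users of $l$, then Rosenthal's function~\cite{ros73}
\[
\Lambda=-\sum_l\sum_{u=1}^{U^l}c_u^l
\]
is a potential. The traffic game of \cite{cms10,bravo16} is the case of parallel links. The following result removes the hypotheses of \cite[Proposition 5.15]{bravo16} on the network and on the parameters, as far as convergence is concerned. Uniqueness of the rest point cannot be kept in this generality \cite{dc18}.

\begin{theorem}\label{traffic}
In every potential game, and in particular in every traffic game, \textup{(APD)} converges with positive probability for all $\beta_1,\dots,\beta_N>0$. Moreover, \eqref{apd} converges almost surely for $a=0$ and for all sufficiently small $a>0$.
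\end{theorem}

\begin{proof}
Use the second assertion of Proposition~\ref{exist} in Propositions~\ref{lock} and~\ref{small}.
\end{proof}

\subsection{Nonconvergence}\label{sec:non}
It remains to show that $2\sqrt2$ cannot be increased. As in \cite[Section 5.3]{bravo16}, we exhibit a game whose only rest point is unstable and apply Theorem~\ref{trap}. The cyclic $3\times3$ game treated there loses stability at $\eta\alpha=3$.

Fix $0<\varphi\le1/10$, and let $R_\pm$ be the rotation of the plane by the angle $\varphi\pm\pi/4$. Consider the two-player game
\begin{equation}
S^1=S^2=\{-1,1\}^2,\qquad G^1(s,r)=\langle s,R_+r\rangle,\qquad G^2(s,r)=\langle r,R_-s\rangle,\label{game}
\end{equation}
where $s$ is the action of player $1$, and take $\beta_1=\beta_2=\beta=1+\varphi^2$. For each fixed action of a player, her four payoffs are $2\cos(\varphi+\pi/4+k\pi/2)$, $k=0,\dots,3$. Hence
\begin{equation}
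\eta\alpha=4(1+\varphi^2)\cos(\pi/4-\varphi)\to2\sqrt2\quad\text{as }\varphi\to0.\label{limit}
\end{equation}
Define $\Gamma:\RR^2\times\RR^2\to X$ by $(\Gamma w)^{is}=\langle s,w^i\rangle$, and put
\[
\Pi=\tfrac14\Gamma^\top,\qquad\mathcal O=\begin{pmatrix}0&R_+\\R_-&0\end{pmatrix}.
\]
Then $\Pi\Gamma=I$ and $F(x)=\Gamma\mathcal O\Gamma^\top\sigma(x)$. Under $\sigma(\Gamma w/\beta)$, the four signs chosen by the players are independent with mean vector $\tanh w$, where $\tanh$ acts on each coordinate. Together with differentiation of $\sigma$ at $0$, this gives
\begin{equation}
F(\Gamma w/\beta)=\Gamma\mathcal O\tanh w,\qquad J(0)=\beta\,\Gamma\mathcal O\Pi.\label{red}
\end{equation}
The matrix $\mathcal O$ is orthogonal and similar to $-\mathcal O$, and $\mathcal O^2$ rotates both planes by $2\varphi$. So its eigenvalues are the four numbers $\pm e^{\pm\mathrm i\varphi}$.

\begin{lemma}\label{unique}
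In the game \eqref{game}, $Z=\{0\}$.
\end{lemma}

\begin{proof}
A rest point lies in the range of $\Gamma$, so by \eqref{red} it has the form $\Gamma w/\beta$ with $w=\beta\mathcal O\tanh w$. Suppose $w\ne0$, and put $\rho=1-\tanh(\norm w)/\norm w\in(0,1)$. Since $\tanh(t)/t$ decreases in $|t|$, we have $|w-\tanh w|\le\rho|w|$. Considering a largest coordinate of $w$, and using $|w|=\beta|\tanh w|$, we get
\[
\frac\rho4|w|^2\le|w|^2-|\tanh w|^2=(1-\beta^{-2})|w|^2\le2\varphi^2|w|^2 .
\]
So $\rho\le8\varphi^2$. The matrix $I-\beta\mathcal O$ is normal, and its eigenvalues have imaginary parts $\pm\beta\sin\varphi$. Therefore
\[
\beta\sin\varphi\,|w|\le|w-\beta\mathcal Ow|=\beta|\tanh w-w|\le8\beta\varphi^2|w|,
\]
which is impossible for $0<\varphi\le1/10$.
\end{proof}

\begin{theorem}\label{non}
For every $c>2\sqrt2$ there is a two-player game with four actions per player, and a common parameter $\beta$ with $\eta\alpha<c$, such that \textup{(APD)} converges with probability zero from every initial perception. Almost surely, neither $(x_n)$ nor $(\sigma(x_n))$ has a limit. The same holds for \eqref{apd} with any $a\in(0,1]$.
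\end{theorem}

\begin{proof}
Take the game \eqref{game}, with $\varphi$ small according to \eqref{limit}. Let $z_n=(x_n,\lambda_n)$ and $z_*=(0,\sigma(0))$. By Lemmas~\ref{basic} and~\ref{unique}, it suffices to prove that $\PP(z_n\to z_*)=0$.

Let $\Psi$ be a smooth vector field that near $z_*$ has components $a\sigma^{is}(x)H^{is}(x)/\lambda^{is}$ and $\sigma^{is}(x)-\lambda^{is}$. Then $(z_n)$ has the form required in Theorem~\ref{trap}, with
\[
\epsilon_{n+1}=\big((n+1)u_{n+1},\ \chi_{n+1}-\sigma(x_n)\big).
\]
On $\{z_n\to z_*\}$ we have $\varrho_n=O(1/n)$, and the conditional law of $\epsilon_{n+1}$ is eventually supported in a fixed ball.

Choose a nonzero $q\in\mathbb C^4$ with $q^\top\mathcal O=e^{\mathrm i\varphi}q^\top$, and put $\ell(x,\lambda)=q^\top\Pi x$. The first block row of $\nabla\Psi(z_*)$ is $\big(a(J(0)-I),\,0\big)$. By \eqref{red},
\[
\ell\circ\nabla\Psi(z_*)=a(\beta e^{\mathrm i\varphi}-1)\,\ell,\qquad\beta\cos\varphi\ge(1+\varphi^2)(1-\varphi^2/2)>1 .
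\]
So $\nabla\Psi(z_*)$ has an eigenvalue with positive real part, and $\ell=\ell\circ\pi_+$.

On $\{z_n\to z_*\}$, the conditional law of $(n+1)\Pi u_{n+1}$ converges to that of
\[
a\big(G^1(s,r)\,s,\ G^2(s,r)\,r\big),\qquad(s,r)\text{ uniform on }S^1\times S^2 .
\]
This vector is centered. Averaging first over the opponent's action shows that each of its two blocks has covariance $2a^2I$, and the symmetry $s\mapsto-s$ shows that the blocks are uncorrelated. Hence $\EE(|\ell(\epsilon_{n+1})|^2\mid\mathcal F_n)\to2a^2|q|^2>0$. Since the noise is bounded, $\liminf\EE(|\pi_+\epsilon_{n+1}|\mid\mathcal F_n)>0$ on this event, and Theorem~\ref{trap} applies.
\end{proof}

Theorems~\ref{pos} and~\ref{non} identify $2\sqrt2$ as the largest constant $c$ such that $\eta\alpha<c$ guarantees convergence of (APD) with positive probability in every finite game. They do not decide the case $\eta\alpha=2\sqrt2$. For almost sure convergence with a common Logit parameter, Theorems~\ref{as} and~\ref{non} place the corresponding constant in $(2,2\sqrt2]$, and its exact value remains open.

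\end{document}
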